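\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\def\eb{\varepsilon}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\AA{\mathbb A}
\def\T{\mathsf T}
\def\CB{(C^\beta(\overline\Omega))^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}

\begin{document}
\title[Error estimates for attractors of damped wave equations]{A short proof of the homogenisation error estimates for attractors of damped semi-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35B41, 35L71}
\keywords{damped wave equation, global attractor, exponential attractor, homogenisation, error estimates}

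\begin{abstract}
Cooper and Savostianov bounded the distance between the attractors of $\partial_t^2u+\gamma\partial_tu-\di(a(\frac x\eb)\nabla u)+f(u)=g$, in a bounded domain of $\R^3$, and those of the homogenised equation by a power of the norm of the difference of the elliptic resolvents. We give a short, self-contained proof of their estimates. It covers global and exponential attractors, the norms of $L^2\times H^{-1}$, $(C^\beta)^2$ and, with the corrector, $H^1\times L^2$, and Dirichlet, Neumann and periodic boundary conditions. Uniform smoothness is obtained by averaging trajectories in time. The two flows are compared only once, in the weakest norm, and the other norms follow by interpolation. Nearby exponential attractors are obtained by letting them share finitely many initial data.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain and let $\gamma>0$. This article concerns the problems
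\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u+\gamma\partial_tu+A_\eb u+f(u)=g(x),\quad x\in\Omega,\ t\ge0,\\
(u,\partial_tu)|_{t=0}=\xi,\qquad u|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $f$ has at most cubic growth and
\[
A_\eb u:=-\di\big(a(\tfrac\cdot\eb)\nabla u\big)\quad(0<\eb\le1),\qquad A_0u:=-\di(a^h\nabla u).
\]
The matrix $a$ is periodic and merely measurable, and $a^h$ is its homogenised matrix. For every $\eb\ge0$, problem \eqref{eq} generates a semi-group $S_\eb(t)$ on $\E=H^1_0(\Omega)\times L^2(\Omega)$ with a global attractor $\A^\eb$; see \cite{BV,Te} for the general theory.

For the elliptic problem, the homogenisation error is measured by
\begin{equation}\label{deltas}
\delta_\eb:=\|A_\eb^{-1}-A_0^{-1}\|_{\mathcal L(L^2(\Omega))},\qquad
\hat\delta_\eb:=\|A_\eb^{-1}-\mathcal T_\eb A_0^{-1}\|_{\mathcal L(L^2(\Omega),H^1(\Omega))},
\end{equation}
where $\mathcal T_\eb$ adds the first-order corrector. These numbers are $O(\eb)$ and $O(\sqrt\eb)$ respectively (see \cite{Su1,ZP}). Cooper and Savostianov \cite{CS} transferred such bounds to attractors. Their first main result\footnote{Statements of \cite{CS} are numbered here as in its arXiv version.} \cite[Theorem 4.3]{CS} says that if $\A^0$ attracts bounded sets at an exponential rate $\sigma$, which is true for generic $g$, then
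\begin{equation}\label{main1}
\dist_{\E^{-1}}(\A^\eb,\A^0)\le C\delta_\eb^{\varkappa},\qquad \varkappa=\frac{\sigma}{K+\sigma}.
\end{equation}
Here $\E^{-1}=L^2(\Omega)\times H^{-1}(\Omega)$, and $K$ is the constant in the order-sharp estimate
\begin{equation}\label{main0}
\|S_\eb(t)\xi-S_0(t)\xi\|_{\E^{-1}}\le Ce^{Kt}\delta_\eb,\qquad \xi\in\A^\eb,\ t\ge0.
\end{equation}
With $\T_\eb(\xi^1,\xi^2):=(\mathcal T_\eb\xi^1,\xi^2)$, they also obtained \cite[Corollary 4.1, Theorem 5.3]{CS}
\begin{equation}\label{main2}
\dist_{\CB}(\A^\eb,\A^0)\le C\delta_\eb^{\theta\varkappa},\qquad
\dist_\E(\A^\eb,\T_\eb\A^0)\le C\eb^{\varkappa/2},\qquad \theta=\frac{\alpha-\beta}{2+\alpha},
\end{equation}
where $\alpha$ is a small De Giorgi exponent and $0\le\beta<\alpha$. Finally, without any genericity assumption, they constructed exponential attractors $\M^\eb$ for which the analogues of \eqref{main1} and \eqref{main2} hold in the symmetric Hausdorff distance \cite[Theorems 6.1 and 6.3, Corollary 6.1]{CS}.

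We prove all of these estimates, under the same hypotheses and without using any result established in \cite{CS}. The proof has four steps, the first two of which give \eqref{main1}.

\smallskip
\emph{Smoothness.} In \cite{CS} a smooth attracting set is reached in two stages: the non-linear splitting of Pata and Zelik \cite{PZ} is followed by a linear splitting, and the two are joined by transitivity of exponential attraction. We use no auxiliary non-linear problem. One energy identity shows that every trajectory is Lipschitz in time up to an exponentially small error. Its average over a short time window is therefore regular, and inserting this average into the Duhamel formula gives all the required smoothness at once.

\emph{Trajectories.} If $u$ solves \eqref{eq}, then the pair $(A_0^{-1}A_\eb u,\partial_tu)$ solves the homogenised first-order system with a defect of size $\delta_\eb$. So \eqref{main0} follows from Gronwall's inequality.

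\emph{Stronger norms.} The corrector estimates of \cite{CS} rest on a second comparison of the flows, for the time derivatives, on a multiplier property of the cell solutions, and on an abstract theorem on exponential attractors with correction. We replace all three by an interpolation inequality for pairs of points, which involves no dynamics. It also improves $\eb^{\varkappa/2}$ to $\eb^{2\varkappa/3}+\eb^{1/2}$.

\emph{Exponential attractors.} In \cite{CS}, nets depending continuously on $\eb$ are built and compared generation by generation. We take arbitrary nets, and use those of the homogenised problem for the first $O(\log(1/\delta_\eb))$ generations.

\smallskip
Several ingredients are borrowed. Lemma \ref{le.shift} is a quasi-stability estimate in the sense of Chueshov and Lasiecka \cite{CL}, who use such estimates to prove time regularity on attractors; the dissipation integral plays the same role in \cite{PZ}. The operator $A_0^{-1}A_\eb$ is applied in \cite{CS} to prepare initial data. Applying it along the whole trajectory is the elliptic projection method of numerical analysis \cite{Wh,Ba}, and is related to Meshkova's Trotter--Kato argument for linear hyperbolic systems \cite{Me}. The balancing of $\delta_\eb e^{Kt}$ against $e^{-\sigma t}$ is classical \cite{BV}. The covering argument of Lemma \ref{le.cover} and the construction of exponential attractors from nets go back to Efendiev, Miranville and Zelik \cite{EMZ}; see also \cite{CzS}, and \cite[Section 8]{Ze} for the comparison of attractors after a time shift. Transitivity of exponential attraction is from \cite{FGMZ}.

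Section \ref{s.pre} contains the assumptions and the standard facts that we need. The four steps occupy Sections \ref{s.smooth}--\ref{s.exp}, and Section \ref{s.bc} treats Neumann and periodic conditions. The supplementary refinement for $f\in C^3$ in \cite[Appendix D]{CS} is not considered here.

\section*{Notations}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H:=L^2(\Omega)$, and set $V:=H^1_0(\Omega)$ with the norm of $H^1(\Omega)$. Thus $\E=V\times H$ and $\E^{-1}=H\times V^*$. The norm $\|\cdot\|_\E$ is also used for pairs in $H^1(\Omega)\times H$. Scalar operators act on pairs componentwise. A prime on a function of $t$ is a time derivative, and $\xi_u:=(u,u')$. In a Banach space $E$, $B_E(0,R)$ is the closed ball of radius $R$, $\dist_E(X,Y):=\sup_{x\in X}\inf_{y\in Y}\|x-y\|_E$, and $\dist^s_E(X,Y)$ is the larger of $\dist_E(X,Y)$ and $\dist_E(Y,X)$.

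The positive constants $c,C$ depend only on $\Omega$, $\gamma$, $\nu$, $f$, an upper bound for $\|g\|$, and the H\"older exponents in use. The constants $M,K$ may also depend on the radius $R$ in the statement at hand. \emph{No constant depends on $\eb$.}

\section{Preliminaries}\label{s.pre}

Our standing assumptions are those of \cite{CS}:
\begin{equation}\label{H1}\tag{H1}
\left\{\begin{aligned}
&g\in H;\quad a\in L^\infty(\R^3;\R^{3\times3})\text{ is symmetric and $\mathbb Z^3$-periodic},\quad \nu I\le a\le\nu^{-1}I,\ \nu>0;\\
&f\in C^2(\R),\quad f(0)=0,\quad f(s)s\ge-K_1,\quad f'(s)\ge-K_2,\quad |f''(s)|\le K_3(1+|s|).
\end{aligned}\right.
\end{equation}
Let $\chi_k$ be the periodic solution with zero mean of $\di(a(\nabla\chi_k+e_k))=0$. Then
\[
a^he_k:=\int_{[0,1)^3}a(\nabla\chi_k+e_k)\,dy,\qquad
\mathcal T_\eb w:=w+\eb\sum_{k=1}^3\chi_k(\tfrac\cdot\eb)\,\partial_{x_k}w,
\]
and $a^h$ is symmetric with $\nu I\le a^h\le\nu^{-1}I$. The following elliptic result is used only to express our bounds as powers of $\eb$.

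\begin{theorem}[see \cite{ZP,Su1}]\label{th.ell}
Under \eqref{H1}, the numbers \eqref{deltas} satisfy $\delta_\eb\le C\eb$ and $\hat\delta_\eb\le C\sqrt\eb$ for $0<\eb\le1$.
\end{theorem}

When only one value of $\eb\ge0$ is involved, we drop the index. The operator $A=A_\eb$ is self-adjoint in $H$, with $D(A^{1/2})=V$ and
\begin{equation}\label{form}
c\|u\|_V\le\|A^{1/2}u\|\le C\|u\|_V .
\end{equation}
In particular $\delta_\eb\le C_0$ for some constant $C_0$. By the De Giorgi--Nash theorem and by regularity for constant coefficients \cite[Chapter 8]{GT},
\begin{equation}\label{reg}
\|u\|_{C^\alpha(\overline\Omega)}\le C\|A_\eb u\|\quad(u\in D(A_\eb)),\qquad \|u\|_{H^2(\Omega)}\le C\|A_0u\|\quad(u\in D(A_0)),
\end{equation}
for all sufficiently small $\alpha>0$. We fix such an $\alpha\le2/5$. Since $V\subset L^6(\Omega)$ and $|f'(s)|\le C(1+s^2)$, H\"older's inequality gives
\begin{equation}\label{lip}
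\|f(u)-f(v)\|\le M\|u-v\|_V,\qquad \|f(u)-f(v)\|_{V^*}\le M\|u-v\|,\qquad\text{for }u,v\in B_V(0,R).
\end{equation}

The operator $\AA(u,v):=(v,-Au-\gamma v)$ satisfies $\AA^2+\gamma\AA+A=0$. It generates the semi-group $U(t)$ of the linear damped wave equation, which commutes with the powers of $A$. For some constant $0<\mu\le\gamma/4$,
\begin{equation}\label{decay}
\|U(t)\|_{\mathcal L(\E)}+\|U(t)\|_{\mathcal L(\E^{-1})}\le Ce^{-\mu t}.
\end{equation}
Indeed, the bound in $\E$ is the usual energy decay \cite{Te}, whose constants depend on $A$ only through \eqref{form}, and $A^{1/2}$ carries it over to $\E^{-1}$. With $G:=(A^{-1}g,0)$, problem \eqref{eq} takes the form
\begin{equation}\label{duh}
\xi_u(t)=G+U(t)(\xi-G)-I[f(u)](t),\qquad I[h](t):=\int_0^tU(t-s)(0,h(s))\,ds,
\end{equation}
and \eqref{decay} gives $\|I[h](t)\|_\E\le C\operatorname{ess\,sup}_{s\le t}\|h(s)\|$. The next lemma is standard; we include the argument to show that it is uniform in $\eb$.

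\begin{lem}\label{le.basic}
For $\xi\in\E$, problem \eqref{eq} has a unique solution $S(t)\xi=\xi_u(t)\in C(\R_+;\E)$. If $\xi,\zeta\in B_\E(0,R)$, then for all $t\ge0$
\begin{equation}\label{basic}
\|\xi_u(t)\|_\E^2+\int_0^\infty\|u'(s)\|^2ds\le M,\qquad \|S(t)\xi-S(t)\zeta\|_\E\le Me^{Kt}\|\xi-\zeta\|_\E .
\end{equation}
Moreover, a fixed ball $\mathcal B=B_\E(0,C)$ contains $S(t)B_\E(0,R)$ for all $t\ge M$.
\end{lem}

\begin{proof}
By \eqref{lip}, equation \eqref{duh} is uniquely solvable locally in time. Let $F(s):=\int_0^sf$, so that $-C|s|\le F(s)\le C(1+s^4)$, and put
\[
\Phi_b:=\tfrac12\|u'\|^2+\tfrac12\|A^{1/2}u\|^2+(F(u),1)-(g,u)+b(u,u').
\]
For $b=0$ and for a small fixed $b>0$ we have $c\|\xi_u\|_\E^2-C\le\Phi_b\le C(1+\|\xi_u\|_\E^4)$. The identity $\Phi_0'=-\gamma\|u'\|^2$ gives global existence and the first bound in \eqref{basic}. The second follows from \eqref{duh}, \eqref{lip} and Gronwall's inequality. For small $b>0$,
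\[
\Phi_b'=-(\gamma-b)\|u'\|^2-b\|A^{1/2}u\|^2-b(f(u),u)+b(g-\gamma u',u)\le C-c\|\xi_u\|_\E^2 .
\]
Hence $\Phi_b'\le-1$ whenever $\Phi_b$ exceeds a fixed level, which proves the last claim.
\end{proof}

A \emph{global attractor} is a compact set $\A\subset\E$ such that $S(t)\A=\A$ for all $t\geq 0$, and $\dist_\E(S(t)B,\A)\to0$ as $t\to\infty$ for every bounded $B\subset\E$. We use the classical criterion \cite{BV,Te}: if a semi-group of continuous maps has a compact set attracting all bounded sets, then it has a global attractor, contained in that set. An \emph{exponential attractor} is a compact set $\M\subset\E$ of finite fractal dimension which satisfies $S(t)\M\subset\M$ and attracts all bounded sets at a fixed exponential rate.

\section{Smoothness of the attracting set}\label{s.smooth}

The regular sets that we need are the images of one $\eb$-independent set:
\begin{equation}\label{balls}
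\D(R):=(g,0)+B_\E(0,R),\qquad B_\eb(R):=A_\eb^{-1}\D(R).
\end{equation}
Thus $\xi\in B_\eb(R)$ means that $\|A_\eb\xi^1-g\|_V^2+\|A_\eb\xi^2\|^2\le R^2$. Up to a change of radius, these are the balls of $\E^2_\eb$ in \cite{CS}. They are compact in $\E$, because $A_\eb^{-1}$ is a compact operator on $\E$. By \eqref{form} and \eqref{reg} they are bounded in $(V\cap C^\alpha(\overline\Omega))^2$ uniformly in $\eb$, and $B_0(R)$ is bounded in $(H^2(\Omega))^2$.

We first compare a trajectory with its own time shift.

\begin{lem}\label{le.shift}
Let $\xi\in B_\E(0,R)$ and $\xi_u(t)=S(t)\xi$. Then
\begin{equation}\label{shift}
\|\xi_u(t+s)-\xi_u(t)\|_\E\le M\big(e^{-\mu t}\|\xi_u(s)-\xi\|_\E+s\big),\qquad t,s\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Put $w:=u(\cdot+s)$, $z:=w-u$ and $m:=K_2+\int_0^1f'(u+\lambda z)\,d\lambda\ge0$. Then
\[
z''+\gamma z'+Az+mz=K_2z,
\]
and $\|z\|\le Ms$ by \eqref{basic}. Let $y:=z'+\frac\gamma2z$ and $\Lambda:=\|y\|^2+\|A^{1/2}z\|^2+(mz,z)$, so that $c\|\xi_z\|_\E^2\le\Lambda\le M\|\xi_z\|_\E^2$. Testing the equation with $2y$ gives\footnote{The energy equality for the linear wave equation applies because $mz\in C(\R_+;H)$. The function $(mz,z)$ is absolutely continuous because $u,w\in C^1(\R_+;H)$ and both terms of $(mz^2)'=m'z^2+2mzz'$ are bounded in $L^1(\Omega)$.}
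\[
\Lambda'+\gamma\Lambda=(m'z,z)+\big(2K_2+\tfrac{\gamma^2}2\big)(z,y).
\]
We have $|m'|\le C(1+|u|+|w|)(|u'|+|w'|)$. H\"older's inequality with exponents $6,2,3$ therefore yields $|(m'z,z)|\le M(\|u'\|+\|w'\|)\Lambda$, and by Young's inequality
\[
\Lambda'+\tfrac\gamma2\Lambda\le M\big(\|u'\|^2+\|w'\|^2\big)\Lambda+Ms^2 .
\]
By \eqref{basic}, the coefficient of $\Lambda$ on the right has integral at most $M$ over $\R_+$. Gronwall's inequality gives $\Lambda(t)\le M(e^{-\gamma t/2}\Lambda(0)+s^2)$, and \eqref{shift} follows.
\end{proof}

Next, the Duhamel integral turns regularity in time into regularity in space.

\begin{lem}\label{le.duh}
Let $v\in W^{1,\infty}(\R_+;V)\cap W^{2,\infty}(\R_+;H)$ satisfy $\|Av\|+\|v'\|_V+\|v''\|\le R$ for almost all $t$. Then $\|AI[f(v)](t)\|_\E\le M$ for all $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{reg}, $v$ is bounded in $V\cap L^\infty(\Omega)$. Hence $h:=f(v)$ is bounded in $V$, while $h'=f'(v)v'$ and $h''=f''(v)(v')^2+f'(v)v''$ are bounded in $H$. Integration by parts gives
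\[
\AA I[h](t)=I[h'](t)-(0,h(t))+U(t)(0,h(0)).
\]
This identity, and the same one with $h'$ in place of $h$, show that $\AA I[h]$ and $\AA I[h']$ are bounded in $\E$. So is $\AA(0,h)=(h,-\gamma h)$. Applying $\AA$ to the identity, we see that $\AA^2I[h]$ is bounded in $\E$ too. It remains to recall that $A=-\AA^2-\gamma\AA$.
\end{proof}

\begin{theorem}\label{th.smooth}
Assume \eqref{H1}. There is a constant $R_0$ such that, for all $\eb\ge0$, $R>0$ and $t\ge0$,
\begin{gather}
S_\eb(t)B_\eb(R)\subset B_\eb(M),\label{inv}\\
\dist_\E\big(S_\eb(t)B_\E(0,R),B_\eb(R_0)\big)\le Me^{-\mu t/2}.\label{attr}
\end{gather}
Consequently, the global attractor $\A^\eb$ exists and lies in $B_\eb(R_0)$.
\end{theorem}

\begin{proof}
Let $\xi\in B_\eb(R)$. Then $\AA(\xi-G)=(\xi^2,g-A\xi^1-\gamma\xi^2)$ is bounded in $\E$, and $f(u)$ is bounded in $H$. So \eqref{duh} gives $\|\xi_u(s)-\xi\|_\E\le Ms$. By \eqref{shift}, $\xi_u:\R_+\to\E$ is Lipschitz, that is, $\|u'\|_V+\|u''\|\le M$. The equation then gives $\|Au\|\le M$. Applying $A$ to \eqref{duh} and using Lemma \ref{le.duh} with $v=u$, we obtain \eqref{inv}.

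By Lemma \ref{le.basic}, it suffices to prove \eqref{attr} for $\xi\in\mathcal B$. Fix $\tau\ge0$, let $r:=e^{-\mu\tau}$, and define
\[
v(t):=\frac1r\int_0^ru(\tau+t+s)\,ds,\qquad t\ge0 .
\]
By \eqref{shift}, $\|\xi_u(\tau+t+s)-\xi_u(\tau+t)\|_\E\le Cr$ for $0\le s\le r$. Hence
\[
\|v(t)-u(\tau+t)\|_V\le Cr,\qquad \|\xi_v'(t)\|_\E=\tfrac1r\|\xi_u(\tau+t+r)-\xi_u(\tau+t)\|_\E\le C.
\]
Averaging the equation over the same window gives $\|Av\|\le C$. By Lemma \ref{le.duh}, the point $\zeta:=G-I[f(v)](\tau)$ lies in $B_\eb(R_0)$, with $R_0$ independent of $\tau$, $\xi$ and $\eb$. Formula \eqref{duh}, started at time $\tau$, reads
\[
\xi_u(2\tau)-\zeta=U(\tau)\big(\xi_u(\tau)-G\big)-I\big[f(u(\tau+\cdot))-f(v)\big](\tau).
\]
By \eqref{decay} and \eqref{lip}, the right-hand side has norm at most $Ce^{-\mu\tau}$ in $\E$. This proves \eqref{attr}. The last claim follows because $B_\eb(R_0)$ is compact.
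\end{proof}

\section{Error estimates for trajectories and global attractors in $\E^{-1}$}\label{s.weak}

The following theorem is our only comparison of the two flows. It contains \eqref{main0} and, for $i=j$, the Lipschitz continuity of each flow in $\E^{-1}$.

\begin{theorem}\label{th.traj}
Assume \eqref{H1}. Let $i,j\in\{0,\eb\}$ and $\delta:=\|A_i^{-1}-A_j^{-1}\|_{\mathcal L(H)}$. Then, for $\xi\in B_i(R)$ and $\zeta\in B_i(R)\cup B_j(R)$,
\begin{equation}\label{traj}
\|S_i(t)\xi-S_j(t)\zeta\|_{\E^{-1}}\le Me^{Kt}\big(\|\xi-\zeta\|_{\E^{-1}}+\delta\big),\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Write $\xi_u(t)=S_i(t)\xi$ and $\xi_v(t)=S_j(t)\zeta$, and put $\rho:=(A_i^{-1}-A_j^{-1})A_iu$. By \eqref{inv}, $A_iu$ and $A_iu'$ are bounded in $H$, so $\|\rho\|+\|\rho'\|\le M\delta$. Since $A_j(u-\rho)=A_iu$, the pair $\eta:=(u-\rho-v,\,u'-v')$, which belongs to $L^\infty(\R_+;\E)\cap W^{1,\infty}(\R_+;\E^{-1})$, solves
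\[
\eta'=\AA_j\eta-\big(\rho',\,f(u)-f(v)\big).
\]
By \eqref{lip}, the last term has norm at most $M(\delta+\|\eta\|_{\E^{-1}})$ in $\E^{-1}$. Duhamel's formula and \eqref{decay} give
\[
\|\eta(t)\|_{\E^{-1}}\le C\|\eta(0)\|_{\E^{-1}}+M\int_0^t\big(\delta+\|\eta(s)\|_{\E^{-1}}\big)\,ds .
\]
As $\xi_u-\xi_v=\eta+(\rho,0)$, Gronwall's inequality yields \eqref{traj}.
\end{proof}

For global attractors we assume, as in \cite{CS}, that there are $\sigma>0$ and a function $Q$ such that
\begin{equation}\label{H2}\tag{H2}
\dist_\E\big(S_0(t)B_\E(0,R),\A^0\big)\le Q(R)e^{-\sigma t},\qquad R>0,\ t\ge0 .
\end{equation}
Constants in statements that assume \eqref{H2} may depend on $Q$.

\begin{theorem}\label{th.main}
Assume \eqref{H1} and \eqref{H2}, and let $K$ be the constant of Theorem \ref{th.traj} for $R=R_0$. Then
\[
\dist_{\E^{-1}}(\A^\eb,\A^0)\le C\delta_\eb^\varkappa,\qquad\varkappa=\frac\sigma{K+\sigma}.
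\]
\end{theorem}

\begin{proof}
We have $\A^\eb=S_\eb(t)\A^\eb$ and $\A^\eb\subset B_\eb(R_0)\cap\mathcal B$. So \eqref{traj} with $\zeta=\xi$ gives, for every $t\ge0$,
\begin{equation}\label{balance}
\dist_{\E^{-1}}(\A^\eb,\A^0)\le Ce^{Kt}\delta_\eb+C\dist_\E\big(S_0(t)\mathcal B,\A^0\big).
\end{equation}
The last term is at most $Ce^{-\sigma t}$. Choose $t$ with $e^{(K+\sigma)t}=C_0/\delta_\eb$, or let $t\to\infty$ if $\delta_\eb=0$.
\end{proof}

\section{Error estimates in the energy space and in H\"older spaces}\label{s.strong}

On the sets \eqref{balls}, closeness in $\E^{-1}$ already implies closeness in the stronger norms.

\begin{lem}\label{le.static}
For all $\eb\ge0$ and $\xi_1,\xi_2\in B_\eb(R)$,
\begin{equation}\label{moment}
\|\xi_1-\xi_2\|_\E\le M\|\xi_1-\xi_2\|_{\E^{-1}}^{2/3}.
\end{equation}
Let $\eb>0$, $0\le\beta<\alpha$ and $\theta=\frac{\alpha-\beta}{2+\alpha}$. For $\xi\in B_\eb(R)$ and $\zeta\in B_0(R)$, put $d:=\|\xi-\zeta\|_{\E^{-1}}+\delta_\eb$. Then
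\begin{equation}\label{static}
\|\xi-\T_\eb\zeta\|_\E\le M\big(d^{2/3}+\hat\delta_\eb\big),\qquad \|\xi-\zeta\|_{\CB}\le Md^{\theta}.
\end{equation}
\end{lem}

\begin{proof}
The spectral theorem, H\"older's inequality and \eqref{form} give $\|\eta\|_\E\le C\|\eta\|_{\E^{-1}}^{2/3}\|A_\eb\eta\|_\E^{1/3}$. This proves \eqref{moment}.

For \eqref{static}, note that $d\le M$, and introduce
\[
\tilde\zeta:=A_\eb^{-1}A_0\zeta\in B_\eb(R),\qquad\tilde\xi:=A_0^{-1}A_\eb\xi\in B_0(R).
\]
Both $\tilde\zeta-\zeta=(A_\eb^{-1}-A_0^{-1})A_0\zeta$ and $\xi-\tilde\xi=(A_\eb^{-1}-A_0^{-1})A_\eb\xi$ have norm at most $M\delta_\eb$ in $H\times H$. Hence $\|\xi-\tilde\zeta\|_\E\le Md^{2/3}$ by \eqref{moment}. By the definitions \eqref{deltas}, $\|\tilde\zeta-\T_\eb\zeta\|_\E\le M(\hat\delta_\eb+\delta_\eb)$. Adding these two bounds gives the first estimate.

For the second we use the interpolation inequality
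\begin{equation}\label{interp}
\|\phi\|_{C^\beta}\le C\|\phi\|_{H^{-k}}^{\vartheta}\|\phi\|_{C^\lambda}^{1-\vartheta},\qquad
\vartheta=\frac{\lambda-\beta}{\lambda+k+3/2},\quad k\in\{0,1\},\quad 0\le\beta<\lambda<1 .
\end{equation}
To verify it, test $\phi$ against a bump of mass one and width $r$, supported in $\Omega$ within distance $Cr$ of a point $x$. This gives $|\phi(x)|\le C(r^\lambda\|\phi\|_{C^\lambda}+r^{-k-3/2}\|\phi\|_{H^{-k}})$ for $0<r\le c$. Optimise in $r$, and use $\|\phi\|_{C^\beta}\le C\|\phi\|_{L^\infty}^{1-\beta/\lambda}\|\phi\|_{C^\lambda}^{\beta/\lambda}$.

The components of $\xi-\tilde\xi$ are bounded in $C^\alpha(\overline\Omega)$ and have norm at most $Md$ in $H$. Those of $\tilde\xi-\zeta$ are bounded in $H^2(\Omega)\subset C^{1/2}(\overline\Omega)$ and have norm at most $Md$ in $H^{-1}(\Omega)$. Applying \eqref{interp} with $(k,\lambda)=(0,\alpha)$ and $(1,\frac12)$ respectively, we get
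\[
\|\xi-\zeta\|_{\CB}\le M\Big(d^{\frac{\alpha-\beta}{\alpha+3/2}}+d^{\frac{1/2-\beta}3}\Big).
\]
The first exponent exceeds $\theta$. The second is at least $\theta$, because
\[
(\tfrac12-\beta)(2+\alpha)-3(\alpha-\beta)=1-\tfrac52\alpha+\beta(1-\alpha)\ge0.\qedhere
\]
\end{proof}

\begin{theorem}\label{th.strong}
Assume \eqref{H1} and \eqref{H2}. With $\varkappa$ as in Theorem \ref{th.main} and $\beta,\theta$ as in Lemma \ref{le.static},
\[
\dist_{\CB}(\A^\eb,\A^0)\le C\delta_\eb^{\theta\varkappa},\qquad
\dist_\E(\A^\eb,\T_\eb\A^0)\le C\big(\delta_\eb^{2\varkappa/3}+\hat\delta_\eb\big)\le C\eb^{\varkappa/2}.
\]
\end{theorem}

\begin{proof}
For $\xi\in\A^\eb$, Theorem \ref{th.main} provides $\zeta\in\A^0$ with $d\le C\delta_\eb^\varkappa$. Apply \eqref{static} with $R=R_0$, and then Theorem \ref{th.ell}.
\end{proof}

\begin{rem}
Two further results of \cite{CS} follow in the same way. Without \eqref{H2}, letting $\eb\to0$ and then $t\to\infty$ in \eqref{balance}, and using \eqref{static}, we obtain $\dist_{\CB}(\A^\eb,\A^0)\to0$. Also, \eqref{inv}, \eqref{traj} and \eqref{static} give $\|S_\eb(t)\xi-\T_\eb S_0(t)A_0^{-1}A_\eb\xi\|_\E\le Me^{Kt}\sqrt\eb$ for $\xi\in B_\eb(R)$.
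\end{rem}

\begin{rem}
The proof of \cite[Corollary 4.1]{CS} uses \eqref{interp} for $(k,\lambda,\beta)=(1,\alpha,0)$ with the exponent $\alpha/(2+\alpha)$. In three dimensions the best exponent is $\alpha/(\alpha+5/2)$, as rescaled bumps show. Passing through $\tilde\xi$ recovers the value of $\theta$ stated there. If \eqref{reg} holds with some $\alpha\in(2/5,1)$, then \eqref{interp} with $(k,\lambda)=(1,\alpha)$ gives an exponent of at least $4\theta/5$. So the H\"older estimates hold for that $\alpha$ too, with $4\varkappa/5$ in place of $\varkappa$.
\end{rem}

\section{Exponential attractors: construction and error estimates}\label{s.exp}

Assumption \eqref{H2} is not needed in this section.

\begin{theorem}\label{th.exp}
Assume \eqref{H1}. There are exponential attractors $\M^\eb$ of $S_\eb(t)$, $\eb\ge0$, and constants $R_1,D,\sigma_1>0$ and $\varkappa_1\in(0,1)$, independent of $\eb$, such that:
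\begin{enumerate}
\item $\M^\eb\subset B_\eb(R_1)$; in particular $\M^\eb$ is uniformly bounded in $(C^\alpha(\overline\Omega))^2$, and $\M^0$ is bounded in $(H^2(\Omega))^2$;
\item $\dist_\E(S_\eb(t)B_\E(0,R),\M^\eb)\le Me^{-\sigma_1t}$ for all $R>0$ and $t\ge0$;
\item the fractal dimension of $\M^\eb$ in $\E$ is at most $D$;
\item for $\eb>0$, with $\beta,\theta$ as in Lemma \ref{le.static},
\begin{gather*}
\dist^s_{\E^{-1}}(\M^\eb,\M^0)\le C\delta_\eb^{\varkappa_1},\qquad
\dist^s_{\CB}(\M^\eb,\M^0)\le C\delta_\eb^{\theta\varkappa_1},\\
\dist^s_\E(\M^\eb,\T_\eb\M^0)\le C\big(\delta_\eb^{2\varkappa_1/3}+\hat\delta_\eb\big)\le C\eb^{\varkappa_1/2}.
\end{gather*}
\end{enumerate}
\end{theorem}

For $p\in\D:=\D(R_0)$ and $t\geq 0$, put $\phi_\eb(t,p):=S_\eb(t)A_\eb^{-1}p$, and let $X_\eb$ be the set of all these points. It is positively invariant, and by \eqref{inv} it lies in $B_\eb(R_1)$ for some constant $R_1\ge R_0$. From now on $K$ is the constant of Theorem \ref{th.traj} for $R=R_1$. That theorem gives
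\begin{equation}\label{phi}
\|\phi_\eb(t,p)-\phi_0(t,p)\|_{\E^{-1}}\le Ce^{Kt}\delta_\eb,\qquad p\in\D,\ t\ge0 .
\end{equation}

\begin{lem}\label{le.cover}
There are constants $\tau>0$ and $N\ge2$ such that, for all $\eb\ge0$ and $k=0,1,\dots$, the set $S_\eb(k\tau)X_\eb$ is a union of at most $N^k$ sets of diameter at most $C2^{-k}$ in $\E^{-1}$.
\end{lem}

\begin{proof}
Choose $\tau$ so that $\|U(\tau)\|_{\mathcal L(\E^{-1})}\le1/8$. Solutions $u_1,u_2$ starting at $\xi_1,\xi_2\in X_\eb$ are bounded in $L^\infty(\Omega)$. Hence, by \eqref{traj} with $i=j$, we have $\|f(u_1)-f(u_2)\|\le C\|u_1-u_2\|\le C\|\xi_1-\xi_2\|_{\E^{-1}}$ on $[0,\tau]$. By \eqref{duh}, there is a constant $L$ such that
\[
S_\eb(\tau)\xi_1-S_\eb(\tau)\xi_2\in\|\xi_1-\xi_2\|_{\E^{-1}}\big(B_{\E^{-1}}(0,\tfrac18)+B_\E(0,L)\big).
\]
The embedding $\E\subset\E^{-1}$ is compact, so $B_\E(0,L)$ is covered by some number $N\ge2$ of balls of radius $1/8$ in $\E^{-1}$. Thus $S_\eb(\tau)$ maps a subset of $X_\eb$ of diameter at most $r$ onto a union of $N$ subsets of $X_\eb$ of diameter at most $r/2$. Iterate, starting from $X_\eb$.
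\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exp}]
\emph{Step 1: Construction.} By Lemma \ref{le.cover} there are sets $W_k^\eb\subset\D$, each with at most $N^k$ elements, such that
\begin{equation}\label{net}
\dist_{\E^{-1}}\big(\phi_\eb(k\tau,\D),\phi_\eb(k\tau,W_k^\eb)\big)\le C2^{-k},\qquad k\ge0,\ \eb\ge0 .
\end{equation}
We keep the sets $W^0_k$ fixed and modify the others. Let $\eb>0$. If $\delta_\eb=0$, the two flows coincide and we take $W_k^\eb:=W_k^0$ for all $k$. Otherwise let $n\ge0$ be the largest integer with $\delta_\eb(2e^{K\tau})^n\le C_0$, and redefine
\[
W_k^\eb:=W_k^0\qquad\text{for }k\le n .
\]
For these $k$ the right-hand side of \eqref{phi} at $t=k\tau$ is at most $C2^{-k}$. So \eqref{net} remains true, with a larger constant. For every $\eb\ge0$, let $\M^\eb$ be the closure in $\E$ of
\begin{equation}\label{defM}
\big\{\phi_\eb(t,p):\ k\ge0,\ p\in W_k^\eb,\ t\ge k\tau\big\}.
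\end{equation}
This set is positively invariant and lies in the compact set $B_\eb(R_1)$, which proves (1).

\emph{Step 2: Attraction.} By \eqref{net}, positive invariance and \eqref{traj} with $i=j$, the set $S_\eb(t)B_\eb(R_0)=\phi_\eb(t,\D)$ is within $C2^{-t/\tau}$ of $\M^\eb$ in $\E^{-1}$. By \eqref{moment} it is within $Ce^{-ct}$ of $\M^\eb$ in $\E$. Combining this with \eqref{attr} and the Lipschitz bound in \eqref{basic}, we find
\[
\dist_\E\big(S_\eb(s+t)\mathcal B,\M^\eb\big)\le C\big(e^{K't-\mu s/2}+e^{-ct}\big)
\]
for some constant $K'>0$. Taking $s=4K't/\mu$ proves (2), since $\mathcal B$ is absorbing.

\emph{Step 3: Dimension.} Fix $l\ge1$. The points of \eqref{defM} with $t\ge l\tau$ lie in $S_\eb(l\tau)X_\eb$. The others lie on at most $\sum_{k<l}N^k\le N^l$ arcs of trajectories. Each arc has length at most $Cl$ in $\E^{-1}$, because $\xi_u'$ is bounded in $\E^{-1}$ by the equation. So $\M^\eb$ is a union of at most $Cl(2N)^l$ sets of diameter at most $C2^{-l}$ in $\E^{-1}$. By \eqref{moment} their diameters in $\E$ are at most $C2^{-2l/3}$. This proves (3) with $D=\frac32\log_2(2N)$.

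\emph{Step 4: Distance.} We may assume that $\delta_\eb>0$. Let $\{i,j\}=\{0,\eb\}$, and consider a point $\phi_i(t,p)$ with $p\in W_k^i$ and $t\ge k\tau$. If $t\le n\tau$, then $k\le n$, so $p\in W_k^j$ and $\phi_j(t,p)\in\M^j$; in this case we use \eqref{phi}. If $t>n\tau$, the point equals $S_i(n\tau)\xi$ for some $\xi\in X_i$; we compare it with $S_j(n\tau)\xi$ by \eqref{traj}, and use (2). In both cases
\[
\dist_{\E^{-1}}\big(\phi_i(t,p),\M^j\big)\le C\big(e^{Kn\tau}\delta_\eb+e^{-\sigma_1n\tau}\big)\le C\big(2^{-n}+e^{-\sigma_1n\tau}\big).
\]
By the maximality of $n$ we have $(2e^{K\tau})^{-n}\le C\delta_\eb$. This gives the first estimate in (4), with
\[
\varkappa_1=\frac{\min\{\ln2,\sigma_1\tau\}}{\ln2+K\tau}.
\]
The other two follow from \eqref{static} with $R=R_1$, applied in both directions, and Theorem \ref{th.ell}.
\end{proof}

\section{Neumann and periodic boundary conditions}\label{s.bc}

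Let $V=H^1(\Omega)$, or let $\Omega=(0,\ell)^3$ and let $V$ consist of the periodic functions in $H^1(\Omega)$. Following \cite[Section 7]{CS}, we add a zero-order term. Thus $A_\eb$ now denotes the operator of the form $(a(\frac\cdot\eb)\nabla u,\nabla v)+(u,v)$ on $V$, and $A_0$ is defined likewise with $a^h$. The spaces $\E$, $\E^{-1}$ and the numbers \eqref{deltas} are defined through these $V$ and $A_\eb$.

\begin{theorem}
Theorems \ref{th.smooth}, \ref{th.traj}, \ref{th.main}, \ref{th.strong} and \ref{th.exp} hold for both of these boundary conditions.
\end{theorem}

\begin{proof}
The proofs used the following properties of $V$: it embeds in $L^6(\Omega)$ and compactly in $H$; it contains $f(v)$ for every bounded $v\in V$; and $\|\cdot\|_{H^{-1}(\Omega)}\le\|\cdot\|_{V^*}$ on $H$. These remain true. Of the operators we used self-adjointness, \eqref{form} and \eqref{reg}. The first two are immediate. On the torus, \eqref{reg} follows from the interior estimates in \cite[Chapter 8]{GT}. For the Neumann problem it follows from them by flattening the boundary and reflecting (for the H\"older bound see also \cite{Ni}), together with the classical $H^2$ estimate for constant coefficients. Hence all the estimates in terms of $\delta_\eb$ and $\hat\delta_\eb$ carry over unchanged. The powers of $\eb$ follow from the elliptic bounds $\delta_\eb\le C\eb$ and $\hat\delta_\eb\le C\sqrt\eb$ for these problems, which we take from \cite{ZP,Su2}, as is done in \cite[Section 7]{CS}.
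\end{proof}

\end{document}
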